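\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\ii}{{\rm i}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\eqd}{\stackrel{\rm d}{=}}
\begin{document}

\title{Exact decay statistics of nondispersive wave packets behind partial barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact distribution of the decay rate of a nondispersive wave packet, in a random matrix model of a chaotic sea with any number of partial barriers in series. The rate equals the regular-to-chaotic tunneling rate times a product of independent random factors, one per barrier. For ideal turnstiles, the whole distribution follows in closed form from the classical fluxes. It carries over to the true resonance widths, with a controlled error.
\end{abstract}

\maketitle

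A quantum state trapped on a regular island of an open system decays in two steps: it tunnels into the surrounding chaotic sea, and is then carried across that sea to the continuum. Since the second step adds up many interfering paths, the rates scatter over orders of magnitude, and a useful theory has to predict their distribution. Such a theory is needed wherever long-lived regular states are put to use, most prominently for the nondispersive wave packets of microwave-driven Rydberg atoms \cite{review}.

The first step is by now well understood. Theories of direct and resonance-assisted tunneling predict the rate $\gamma$ at which an island state would decay into a perfectly absorbing sea \cite{rates,smu}. For the second step, exact distributions are known when the sea is one ergodic block \cite{zdb,mbb,ssf}. A generic sea, however, is divided by partial barriers \cite{mmp}, which modify tunneling statistics \cite{btu,smu}. The related results we know of for extended media concern one-channel chains \cite{atafs}, the log-normal statistics of thick disordered wires \cite{mirlin}, and an approximate product rule for strongly absorbing cavities \cite{gradoni}.

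In this Letter, we solve the problem for an arbitrary island behind an arbitrary series of partial barriers, at any finite number of states and channels. We show that each barrier multiplies the decay rate by a statistically independent factor, whose distribution depends on that barrier alone. We also bound the difference between this rate and the width of the true Floquet resonance.

Our starting point is the theory of Wimberger, Schlagheck, Eltschka, and Buchleitner \cite{wseb} for hydrogen in a field of amplitude $F$ and frequency $\omega$. There, a semiclassical matrix element $V_{\rm rc}$ couples the wave packet to a block from the Gaussian orthogonal ensemble (GOE), one state of which ionizes at the rate $\Gamma_c$. For the geometric mean $\overline\Gamma=\exp\langle\ln\Gamma\rangle$ and the standard deviation $s$ of $\ln\Gamma$, these authors obtain
\begin{equation}
\overline\Gamma=(\pi V_{\rm rc}/\omega)^2\,\Gamma_c\,,\qquad s=\pi\,,
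\label{eq:old}
\end{equation}
and regard the latter value as universal. Both expressions rest on a Cauchy law for $\sqrt\Gamma$, derived in \cite{zdb} for weak ionization and uncorrelated chaotic levels. The slightly different GOE law is also given there (see also \cite{fn}). Misirpashaev, Brouwer, and Beenakker \cite{mbb}, studying spontaneous emission, solved the one-block problem for any number of ideal channels, and for one channel of any transparency. We will recover their distributions as single factors.

Let us divide the sea into zones $j=1,\dots,L$, and each zone into an inner and an outer subspace, $\cA_j$ and $\cD_j$. In the spirit of the channel coupling model of \cite{michler}, we write the one-period propagator as $U=CB$, with
\begin{align}
C&=e^{\ii\phi}\oplus 1\oplus C_1\oplus\dots\oplus C_L\,,\nonumber\\
B&=B_0\oplus B_1\oplus\dots\oplus B_L\,.
\label{eq:model}
\end{align}
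The first two entries of $C$ act on the wave packet $|0\rangle$ and on the other island states. The $C_j$ mix the zones, and are drawn independently from the circular orthogonal ($\beta=1$, as for hydrogen) or unitary ($\beta=2$) ensemble. The blocks of $B$ are fixed, and symmetric if $\beta=1$:
(i) $B_0$ is any unitary on the island and $\cA_1$, so it may contain all nonlinear resonances, to all orders;
(ii) for $1\le j<L$, $B_j$ is any unitary on $\cD_j\oplus\cA_{j+1}$, and describes a partial barrier;
(iii) $B_L$ is a contraction on $\cD_L$, and describes ionization, which we count as the last barrier.

We denote by $R_j$ the $\cD_j\cD_j$ block of $B_j$. The nonzero eigenvalues $T_{jm}$, $m=1,\dots,M_j$, of $1-R_j^\dagger R_j$ are the transmission probabilities of barrier $j$, and we assume $M_j\ge1$. An ideal turnstile of flux $\Phi_j$ has $M_j=\Phi_j/h$ and all $T_{jm}=1$. Finally, $U$ has dimension $N+1$, and we fix a phase by $\langle0|B|0\rangle=\sqrt{1-\tau}$, where $\tau$ is the probability to leave $|0\rangle$ within one period.

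To extract the decay rate, we use the reduction of a matrix $W$ to a subspace $\cA$ with complement $\cD$,
\begin{equation}
[W]_\cA=W_{\cA\cA}+W_{\cA\cD}(1-W_{\cD\cD})^{-1}W_{\cD\cA}\,,
\label{eq:red}
\end{equation}
for which $(1-[W]_\cA)^{-1}$ is the $\cA\cA$ block of $(1-W)^{-1}$. We also need the Hermitian part of $(1+W)(1-W)^{-1}$,
\begin{equation}
\cP(W)=(1-W^\dagger)^{-1}(1-W^\dagger W)(1-W)^{-1}\,.
\label{eq:P}
\end{equation}
Let $W(z)$ be the matrix $z^{-1}CB$ with the first entry of $z^{-1}C$ replaced by $-1$, and let $\sigma(z)=\langle0|(1+W)(1-W)^{-1}|0\rangle$. This self-energy does not depend on $\phi$. Reduction to $|0\rangle$ gives
\begin{equation}
\langle0|(z-U)^{-1}|0\rangle=\Big[z-e^{\ii\phi}\,\frac{1-\sigma(z)}{1+\sigma(z)}\Big]^{-1}.
\label{eq:dyson}
\end{equation}
A pole $z_*$ has the width $\Gamma_*=-(\omega/\pi)\ln|z_*|$. To first order in $\sigma$, the wave packet thus decays at the rate
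\begin{equation}
\Gamma=\frac{2\omega}{\pi}\,{\rm Re}\,\sigma(e^{\ii\phi})=\frac{2\omega}{\pi}\,\cP\big(W(e^{\ii\phi})\big)_{00}\,.
\label{eq:rate}
\end{equation}
We first find the exact distribution of $\Gamma$, and return to $\Gamma_*$ afterwards.

Let $\Gamma^{(j)}$ be the rate (\ref{eq:rate}) when all zones beyond the $j$th absorb perfectly, i.e., for $C_{j+1}=\dots=C_L=0$. Then $\Gamma^{(L)}=\Gamma$, while $\Gamma^{(0)}=\gamma$ is the regular-to-chaotic tunneling rate. For direct coupling to the sea, $\tau\simeq(2\pi V_{\rm rc}/\omega)^2$ and $\gamma\simeq2\pi V_{\rm rc}^2/\omega$. We assume that $\gamma$ does not vanish for all $\phi$, and exclude the finitely many $\phi$ at which it vanishes or $1-W$ is singular for $j=0$. All further inverses then exist with probability one, because each random block is statistically invariant under multiplication by a phase.

In the following, $u$ is unitary, and $u'$ stands for $u^\top$ if $\beta=1$ and for a second, unrelated unitary if $\beta=2$. We call a random matrix $r$ (symmetric if $\beta=1$) \emph{isotropic} if $uru'\eqd r$ for all $u,u'$, where $\eqd$ denotes equality in distribution. The circular ensembles are the only isotropic ensembles of unitary matrices. Now (\ref{eq:red}) preserves unitarity and symmetry, and maps $(u\oplus1)W(u'\oplus1)$ to $u[W]_\cA u'$. Hence the reduction of a circular ensemble is again circular, as is well known \cite{brouwer,neretin}.

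Our key observation concerns a lossless system $\cI$ which is terminated by an isotropic contraction $r$ on a space $\cA$. Let $Q$ be a fixed unitary on $\cI\oplus\cA$, and $K$ a fixed unitary on $\cI$ with $K|0\rangle=e^{\ii\alpha}|0\rangle$, both symmetric if $\beta=1$. Put $W_r=(K\oplus r)Q$, and suppose that $\cP(W_0)_{00}>0$. We claim that
\begin{equation}
\cP(W_r)_{00}\big/\,\cP(W_0)_{00}\eqd\cP(r)_{11}\,,
\label{eq:lemma}
\end{equation}
\emph{whatever $K$ and $Q$ are}. For one channel, this is the familiar normalization of an impedance by its radiation value \cite{zao}. In general, it is related to the product formula for spherical functions, which also underlies the scaling of the local density of states in the sigma model \cite{gmz}. The following proof is elementary.

The vectors $x=(1-W_r)^{-1}|0\rangle$ and $y=Qx$ satisfy
\begin{equation}
y=Qx\,,\qquad x_\cI=Ky_\cI+|0\rangle\,,
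\label{eq:xy}
\end{equation}
together with $x_\cA=ry_\cA$. For arbitrary input $x_\cA$, Eqs.~(\ref{eq:xy}) yield $y_\cA=b+Sx_\cA$, where $b$ is a fixed vector and
\begin{equation}
S=Q_{\cA\cA}+Q_{\cA\cI}(K^{-1}-Q_{\cI\cI})^{-1}Q_{\cI\cA}\,.
\end{equation}
This matrix equals $[(K\oplus1)Q]_\cA$, so it is unitary, and it is symmetric if $\beta=1$. Thus $y_\cA=(1-Sr)^{-1}b$, and
\begin{align}
\cP(W_r)_{00}&=|x|^2-|W_rx|^2=|y_\cA|^2-|ry_\cA|^2\nonumber\\
&=b^\dagger\,\cP(Sr)\,b\,.
\label{eq:flux}
\end{align}
In particular, $\cP(W_0)_{00}=|b|^2$. It remains to find a unitary $w$ such that $w^\dagger b$ is parallel to the first basis vector $e_1$ and $w^\dagger Srw\eqd r$. For $\beta=2$, any $w$ with the first property has the second.

For $\beta=1$, we use time reversal. Let $(x,y)$ solve (\ref{eq:xy}) with $x_\cA=0$, so that $y_\cA=b$. Since $Q^*=Q^{-1}$ and $K^*=K^{-1}$, complex conjugation gives $x^*=Qy^*$ and $y_\cI^*=Kx_\cI^*-e^{\ii\alpha}|0\rangle$. Therefore $-e^{-\ii\alpha}(y^*,x^*)$ solves (\ref{eq:xy}) as well, with input $-e^{-\ii\alpha}b^*$ and zero output. This means $Sb^*=e^{\ii\alpha}b$. If we write $S=ww^\top$ with $w$ unitary, it follows that $e^{\ii\alpha/2}w^\dagger b$ is real. We can thus align $w^\dagger b$ with $e_1$ by multiplying $w$ from the right by a real orthogonal matrix, which leaves $S$ unchanged. As $w^\dagger Srw=w^\top rw\eqd r$, Eq.~(\ref{eq:lemma}) is proved.

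We apply this to $X_j=\Gamma^{(j)}/\Gamma^{(j-1)}$, at fixed $C_1,\dots,C_{j-1}$. Let $\cI$ consist of the island and the first $j-1$ zones, let $\cA=\cA_j$ and $Q=B_0\oplus\dots\oplus B_{j-1}$, and take $K=(-1)\oplus e^{-\ii\phi}(1\oplus C_1\oplus\dots\oplus C_{j-1})$. If zone $j+1$ absorbs, elimination of $\cD_j$ leaves the termination
\begin{equation}
r_j=\big[e^{-\ii\phi}C_j(1\oplus R_j)\big]_{\cA_j}\,,
\end{equation}
whereas $r=0$ gives $\Gamma^{(j-1)}$. The contraction $r_j$ is isotropic and depends on no random matrix other than $C_j$. By (\ref{eq:lemma}), the conditional distribution of $X_j$ is that of $\cP(r_j)_{11}$, for almost every $C_1,\dots,C_{j-1}$. Since these matrices determine $X_1,\dots,X_{j-1}$, the $X_j$ are \emph{independent}. The positivity required at each step follows inductively from the distribution which we now compute.

By (\ref{eq:red}), $\cP(r_j)_{11}\eqd\cP(C_j(1\oplus R_j))_{11}$. The unitary factors of the singular value decomposition of $R_j$ (the symmetric one, if $\beta=1$) can be absorbed in $C_j$. We then reduce to $e_1$ and the $M_j$ transmitting channels. All other channels have unit reflection amplitude, so only $C_j$ is affected, and it stays circular. Hence
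\begin{equation}
X_j\eqd\cP\big(S_j(1\oplus\varrho_j)\big)_{11}\,,\quad \varrho_j={\rm diag}\sqrt{1-T_{jm}}\,,
\label{eq:canon}
\end{equation}
with $S_j$ circular of dimension $M_j+1$. The invariance of $S_j$ allows us to replace $\varrho_j$ by $r=u\varrho_ju'$, with Haar-distributed $u$ and $u'$. Moreover, $S_j(1\oplus r)$ and $(1\oplus r)S_j$ have the same reduction to $e_1$. A second application of (\ref{eq:lemma}), with $K=1$ and $Q=S_j$, then splits $X_j$ into two independent factors,
\begin{equation}
Y_j=\frac{1-|\xi|^2}{|1-\xi|^2}\,,\qquad Z_j=\cP(u\varrho_ju')_{11}\,,
\label{eq:YZ}
\end{equation}
where $\xi=(S_j)_{11}$. This element has a density proportional to $(1-|\xi|^2)^{a_j-1}$ on the unit disc, with $a_j=\beta M_j/2$ \cite{pm}. In the variables $Y+\ii v=(1+\xi)/(1-\xi)$, the density is proportional to $Y^{a_j-1}[(1+Y)^2+v^2]^{-a_j-1}$. Integration over $v$ leads to our central result,
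\begin{equation}
\Gamma\eqd\gamma\prod_{j=1}^{L}Y_jZ_j\,,\qquad p(Y_j)\propto\frac{Y_j^{a_j-1}}{(1+Y_j)^{2a_j+1}}\,,
\label{eq:main}
\end{equation}
with all $2L$ factors independent. Here $p$ is the one-cavity distribution of \cite{mbb}.

The island enters (\ref{eq:main}) only through $\gamma$. Neither the sizes of the zones nor the order of the barriers matter. We have $\langle Y_j\rangle=1$, and averaging over the phase of $u$ gives $\langle Z_j\rangle=1$. The semiclassical rates of \cite{rates} therefore predict the \emph{arithmetic} mean, $\langle\Gamma\rangle=\gamma$. Since $\alpha$ in (\ref{eq:lemma}) is arbitrary, the same product law holds, at any $\tau$, for the wave packet's spectral density $\cP(U/z)_{00}$ with $|z|=1$.

For ideal turnstiles, $Z_j=1$, and the distribution is given in closed form by its Mellin transform,
\begin{equation}
\big\langle(\Gamma/\gamma)^q\big\rangle=\prod_j(a_j)_q\,(a_j+1)_{-q}\,,
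\label{eq:mellin}
\end{equation}
for $-a_{\min}<{\rm Re}\,q<1+a_{\min}$, where $(a)_q$ is the Pochhammer symbol. Differentiating at $q=0$, we find in place of (\ref{eq:old})
\begin{align}
\overline\Gamma&=\gamma\,e^{-\mu}\,,\qquad \mu=\frac2\beta\sum_j\frac{1}{M_j}=\frac{2h}{\beta}\sum_j\frac1{\Phi_j}\,,\label{eq:mean}\\
s^2&=\sum_j\big[2\psi'(a_j)-a_j^{-2}\big]\,,\label{eq:var}
\end{align}
with $\psi'$ the trigamma function. The typical rate is thus suppressed by the classical series resistance of the sea. The spread is not universal: for $\beta=1$, a single barrier with $20$ channels gives $s\simeq0.45$, and two barriers with one channel each give $s\simeq3.43$.

What does hold for all ideal chains is a relation between spread and suppression. From the integral representation of $\psi'$,
\begin{equation}
a\big[2\psi'(a)-a^{-2}\big]=\int_0^\infty e^{-t}\,\frac ta\coth\frac{t}{2a}\,dt\,,
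\end{equation}
which decreases from $\pi^2/2-2$ at $a=1/2$ to $2$ as $a\to\infty$. Consequently,
\begin{equation}
2\mu<s^2\le(\pi^2/2-2)\,\mu\,,
\label{eq:ineq}
\end{equation}
and neither constant can be improved. Furthermore, the logarithm of each factor in (\ref{eq:mellin}) is $q(q-1)/a_j+O(a_j^{-2})$. If all turnstiles become wide at fixed $\mu$, $\ln(\Gamma/\gamma)$ therefore becomes Gaussian, with mean $-\mu$ and variance $2\mu$, as in a disordered wire \cite{mirlin}. At finite widths, the smallest rates are governed by the narrowest turnstiles. If there are $n$ of them, (\ref{eq:mellin}) has a pole of order $n$ at $q=-a_{\min}$, and Mellin inversion gives $\langle e^{-\Gamma t}\rangle\propto t^{-a_{\min}}(\ln t)^{n-1}$ at long times.

For a barrier with one channel of transmission $T$, we have $Z_j=T/|1-\sqrt{1-T}e^{\ii\theta}|^2$, with uniform $\theta$. The Fourier series
\begin{equation}
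\ln Z_j=\ln T+2\sum_{l\ge1}\frac{(1-T)^{l/2}}{l}\cos l\theta
\end{equation}
shows that such a barrier adds $-\ln T$ to $\mu$ and the dilogarithm $2{\rm Li}_2(1-T)$ to $s^2$, on top of its terms in (\ref{eq:mean}) and (\ref{eq:var}). Under the standard correspondence between Gaussian and circular ensembles \cite{brouwer}, the model of \cite{wseb} is the case $L=M_1=\beta=1$, with $T=4\kappa/(1+\kappa)^2$ and $\kappa=\pi\Gamma_c/2\omega$. Its distribution is then the one-channel law of \cite{mbb}, and
\begin{align}
\overline\Gamma&=\frac{4}{e^2(1+\kappa)^2}\Big(\frac{\pi V_{\rm rc}}{\omega}\Big)^2\Gamma_c\,,\nonumber\\
s^2&=\pi^2-4+2{\rm Li}_2(1-T)\,.
\end{align}
Even in that model, $s$ ranges from $2.42$ to $3.03$ and never reaches $\pi$.

For a general barrier, $Z_j$ remains an integral over $M_j\times M_j$ unitary matrices, but its effect is easily bounded. The right-hand side of (\ref{eq:canon}) is a nonnegative harmonic function of each diagonal entry of $\varrho_j$ in the unit disc, and the phase of that entry can be absorbed in $S_j$. By Poisson's formula and Jensen's inequality, $\langle f(X_j)\rangle$ cannot decrease when a channel is made less transparent or is closed, for any decreasing convex function $f$. With $f=-\ln$, a barrier with $M_j'\ge1$ fully open channels contributes between $2/(\beta M_j)$ and $2/(\beta M_j')$ to $\mu=\ln(\gamma/\overline\Gamma)$. Taking $f=X^{-1/4}$ and closing all channels but one, we also see that $\ln X_j$ has finite moments of all orders.

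Let us now go beyond first order in $\sigma$. We fix all $C_j$, let $\phi$ be uniformly distributed, and take $\epsilon>0$ below a sufficiently small absolute constant. We claim that (\ref{eq:dyson}) has a pole with residue $1+O(\epsilon)$ and width
\begin{equation}
\Gamma_*=\Gamma\,[1+O(\epsilon)]\,,
\label{eq:true}
\end{equation}
except with probability
\begin{equation}
O\Big(\sqrt{N\tau/\epsilon}\;\ln(2N/\tau)\Big)\,.
\label{eq:prob}
\end{equation}
All implied constants are absolute. In particular, the error is a relative one, however strongly the barriers suppress $\Gamma$.

The functions $\sigma(z)$ and $g(z)=\sigma(z)+\sigma(1/z^*)^*$ are rational, of degrees at most $N$ and $2N$, and $g=2\,{\rm Re}\,\sigma$ on the unit circle. Let $\zeta$ run over their at most $6N$ finite zeros and poles, with multiplicity. Put $z_0=e^{\ii\phi}$ and $\Lambda=\sum_\zeta|z_0-\zeta|^{-1}$, and suppose that
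\begin{equation}
|\sigma(z_0)|\,(1+\Lambda)\le\epsilon\,.
\label{eq:good}
\end{equation}
Factorization shows that, on the disc $|z-z_0|\le6|\sigma(z_0)|$, both $\sigma$ and $g$ are constant up to a factor $1+O(\epsilon)$, and $\sigma'=O(\epsilon)$. The map $z\mapsto z_0(1-\sigma)/(1+\sigma)$ is then a contraction of this disc. Its fixed point $z_*$ lies within $3|\sigma(z_0)|$ of $z_0$, and is a pole of (\ref{eq:dyson}) with residue $1+O(\epsilon)$. The point $z_1=z_*/|z_*|$ belongs to the disc as well, so that
\begin{align}
1-|z_*|^2&=\frac{4\,{\rm Re}\,\sigma(z_*)}{|1+\sigma(z_*)|^2}\,,\nonumber\\
{\rm Re}\,\sigma(z_*)&=\tfrac12g(z_1)+O(\epsilon)(1-|z_*|)\,.
\end{align}
Together, these give $1-|z_*|^2=2g(z_0)[1+O(\epsilon)]$, which implies (\ref{eq:true}).

To bound the probability that (\ref{eq:good}) fails, note that ${\rm Re}\,\sigma\ge0$ for $|z|>1$, where $W(z)$ is a contraction, and that $\sigma(\infty)=\tau/(1+\sqrt{1-\tau})^2\le\tau$. For $\delta>0$, the harmonic function ${\rm Re}[\sigma/(\sigma+\delta)]$ lies between $0$ and $1$, and is at least $1/2$ where $|\sigma|\ge\delta$. By the mean value property, $|\sigma(z_0)|\ge\delta$ has probability at most $2\tau/\delta$. Next, $\Lambda>t$ implies $\sum_\zeta\min(t,|z_0-\zeta|^{-1})\ge t$. For $t\ge2$, each term has mean $O(\ln t)$, so by Markov's inequality this event has probability $O(Nt^{-1}\ln t)$. The choice $t=\sqrt{N\epsilon/\tau}$ and $\delta=\epsilon/2t$ yields (\ref{eq:prob}), which is trivial if $t<2$.

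Since the distribution of $\Gamma/\gamma$ does not depend on $\phi$, the true ratio $\Gamma_*/\gamma$ obeys (\ref{eq:main}) whenever $N\tau\ln^2(2N/\tau)\to0$. This is the natural regime for an island ground state, whose tunneling probability is exponentially small while $N$ grows only as a power of $1/h$.

For orientation, we add a rough estimate for hydrogen, which is not part of the proof. In the Kepler map \cite{casati}, each orbit changes the photon number by up to $k=2.58F\omega^{-5/3}$. For the parameters of \cite{wseb}, $\omega=n_0^{-3}$ and $F=0.041\,n_0^{-4}$ at principal quantum number $n_0$, we have $k\simeq0.106\,n_0$, so many channels are open. Let us replace quasilinear diffusion across ${\cal N}$ photons by wide turnstiles of the same resistance, $\sum_j1/M_j=4{\cal N}/k^2$. Then (\ref{eq:mean}) gives $\mu=8{\cal N}/k^2$, as expected from the known localization length $k^2/4$ \cite{shep}. With ${\cal N}\simeq n_0/2$, this is $\mu\simeq360/n_0$. The coupling $V_{\rm rc}$ of \cite{wseb} corresponds to $\gamma\simeq4.9\times10^{-10}/n_0$~a.u.\ for $n_0<135$. At $n_0=100$ we obtain $\overline\Gamma\sim10^{-13}$~a.u.\ and $s\simeq2.7$, compatible with the plateau reported there. The estimate ignores the cantori next to the island, and its trend in $n_0$ differs from the $n_0^{-1/2}$ law of \cite{wseb}. We have not tested it numerically.

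In conclusion, the decay rate of a nondispersive wave packet separates exactly into a tunneling rate and independent contributions from the partial barriers on the way to the continuum. The fluctuations thereby become a measure of transport through the chaotic sea, and Eq.~(\ref{eq:ineq}) offers a test for ideal turnstiles which needs no knowledge of the individual fluxes. Our results are exact within the model (\ref{eq:model}). They assume random matrix mixing in each zone and a single route to the continuum. Networks with loops or several exits, and a derivation from the driven Coulomb Hamiltonian itself, remain open.

\begin{thebibliography}{99}
\bibitem{review} A. Buchleitner, D. Delande, and J. Zakrzewski, Phys. Rep. {\bf 368}, 409 (2002); H. Maeda and T. F. Gallagher, Phys. Rev. Lett. {\bf 92}, 133004 (2004).
\bibitem{rates} A. B\"acker, R. Ketzmerick, S. L\"ock, and L. Schilling, Phys. Rev. Lett. {\bf 100}, 104101 (2008); S. L\"ock, A. B\"acker, R. Ketzmerick, and P. Schlagheck, {\it ibid.} {\bf 104}, 114101 (2010); N. Mertig {\it et al.}, Phys. Rev. E {\bf 94}, 062220 (2016).
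\bibitem{smu} P. Schlagheck, A. Mouchet, and D. Ullmo, arXiv:1105.5362; A. Shudo, arXiv:2604.12926.
\bibitem{zdb} J. Zakrzewski, D. Delande, and A. Buchleitner, Phys. Rev. E {\bf 57}, 1458 (1998).
\bibitem{mbb} T. Sh. Misirpashaev, P. W. Brouwer, and C. W. J. Beenakker, Phys. Rev. Lett. {\bf 79}, 1841 (1997).
\bibitem{ssf} D. V. Savin, H.-J. Sommers, and Y. V. Fyodorov, JETP Lett. {\bf 82}, 544 (2005); Y. V. Fyodorov and D. V. Savin, arXiv:2606.10957.
\bibitem{mmp} R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D {\bf 13}, 55 (1984).
\bibitem{btu} O. Bohigas, S. Tomsovic, and D. Ullmo, Phys. Rep. {\bf 223}, 43 (1993); F. Leyvraz and D. Ullmo, J. Phys. A {\bf 29}, 2529 (1996).
\bibitem{atafs} P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B {\bf 22}, 3519 (1980); H. Schomerus, M. Titov, P. W. Brouwer, and C. W. J. Beenakker, arXiv:cond-mat/0107383.
\bibitem{mirlin} A. D. Mirlin, Phys. Rev. B {\bf 53}, 1186 (1996); Phys. Rep. {\bf 326}, 259 (2000).
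\bibitem{gradoni} G. Gradoni, T. M. Antonsen, and E. Ott, Phys. Rev. E {\bf 86}, 046204 (2012).
\bibitem{wseb} S. Wimberger, P. Schlagheck, C. Eltschka, and A. Buchleitner, Phys. Rev. Lett. {\bf 97}, 043001 (2006).
\bibitem{fn} Y. V. Fyodorov and A. Nock, J. Stat. Phys. {\bf 159}, 731 (2015).
\bibitem{michler} M. Michler, A. B\"acker, R. Ketzmerick, H.-J. St\"ockmann, and S. Tomsovic, Phys. Rev. Lett. {\bf 109}, 234101 (2012).
\bibitem{brouwer} P. W. Brouwer, Phys. Rev. B {\bf 51}, 16878 (1995).
\bibitem{neretin} Yu. A. Neretin, Duke Math. J. {\bf 114}, 239 (2002).
\bibitem{zao} X. Zheng, T. M. Antonsen, and E. Ott, Electromagnetics {\bf 26}, 3 (2006).
\bibitem{gmz} I. A. Gruzberg, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. B {\bf 87}, 125144 (2013).
\bibitem{pm} P. Pereyra and P. A. Mello, J. Phys. A {\bf 16}, 237 (1983).
\bibitem{casati} G. Casati, I. Guarneri, and D. L. Shepelyansky, IEEE J. Quantum Electron. {\bf 24}, 1420 (1988).
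\bibitem{shep} D. L. Shepelyansky, Phys. Rev. Lett. {\bf 56}, 677 (1986).
\end{thebibliography}

\end{document}
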